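\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Hawking Radiation and the Speed of Information Return}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast information is returned after Hawking radiation in
subcritical collapse in two-dimensional dilaton gravity. Back-reaction and the
full moving-mirror term are included, and the infalling matter has an arbitrary
non-negative profile. The time required grows exponentially with the
information returned in excess of the Hawking rate, whereas the known bounds
grow quadratically. Shock waves saturate the new bound at weak coupling. We also
find the maximal instantaneous rate exactly. It can exceed the optimal bound for
positive energy, by a factor that approaches but never reaches two. Over finite
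times and at weak coupling, that bound can be beaten below $0.946$ of the
critical mass, and not above.
\end{abstract}
\maketitle

Bose, Parker and Peleg (BPP) \cite{BPP} studied null matter that almost forms a
black hole in a solvable model of two-dimensional (2D) dilaton gravity
\cite{BPP0}. For a shock wave of mass $M$ just below the critical mass $M_{cr}$
they found Hawking radiation followed by a burst of negative energy. They
estimated that the burst returns information at a rate growing like
$(1-M/M_{cr})^{-2}$, in excess of Bekenstein's bound for positive energy
\cite{Bek}. Their boundary curve was found numerically, with the moving-mirror
term dropped \cite{BPP,BPP2}. The boundary equation that keeps this term is due
to Chung and Verlinde \cite{CV} and to Strominger and Thorlacius \cite{ST} (see
also \cite{DM,FLZ}). Its general solution is not known. The best general limits
on the return of information use only the radiated energy. With $N$ fields and
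energy $M$, an entanglement entropy ${\cal S}$ cannot be returned in less than
\be \label{quad}
\Delta t = \kappa s^2/M , \qquad s\equiv 6{\cal S}/N ,\qquad
\kappa\equiv N\hbar/12 .
\ee
This bound goes back to Carlitz and Willey \cite{CW}, and its sharp form is
given in Refs.~\cite{BBCP,KD}. Karmoudi and Daoud \cite{KD} also found the sharp
bound in terms of the positive part of the energy.

In this work we find the limits set by the gravitational dynamics, for every
infalling profile. They follow from an algebraic formula, Eq.~(\ref{key}), for
the slope of the entropy curve. The main results are the exact maximal rate
(\ref{rate}), the exponential bound (\ref{main}) that replaces (\ref{quad}), and
the mass (\ref{mstar}) up to which collapse returns information faster than
positive energy can.

We use the large $N$ semiclassical equations of Ref.~\cite{BPP}, in units in
which the constant $\lambda$ of the model is $1$. We keep its normalization of
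fluxes and energies, which are $\pi$ times the canonical ones. In Kruskal
coordinates the metric is $-X^{-1}dx^+dx^-$, where $X=e^{-2\phi}$ and $\phi$ is
the dilaton. The field equation and the constraints are
\be \label{field}
\partial_+\partial_-X=-1,\qquad \partial_\pm^2X=-\theta_\pm .
\ee
Here $\theta_\pm=(T^f_{\pm\pm})_{c\ell}-\kappa t_\pm$ is the flux of the $N$
massless scalars, normal ordered with respect to $x^\pm$. The incoming state is
a coherent state built on the vacuum of $v=\log x^+$. Its flux $T(v)\ge0$ on
$\Im^-$ is smooth, compactly supported and otherwise arbitrary, and
$M=\int T\,dv$. Shock waves are understood as limits of such pulses. Then
\be \label{dX}
\partial_+X=-x^--P(v)-\frac{\kappa}{4x^+},\qquad
P(v)=\int_{-\infty}^v e^{-\bar v}\,T(\bar v)\,d\bar v .
\ee

The scalars obey Dirichlet or Neumann conditions on the curve $x^-=q(x^+)$ along
which $X$ has the constant value $X_B$. Let $D=d/dx^+$ along this curve and
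$w=(Dq)^{1/2}$. The reflection law is \cite{FD,ST}
\be \label{mirror}
\theta_+=w^4\theta_-+\kappa\, w\,D^2(1/w).
\ee
In Eq.~(5) of Ref.~\cite{BPP} the last term is multiplied by
$(1+\kappa/2X_B)^{-1}$, and it is then removed by taking $X_B\to0$. Our
(\ref{mirror}) agrees with that equation for $X_B\gg\kappa$. The whole term is
needed if the outgoing flux is to be that of the reflected quantum state, whose
entropy we are going to calculate.

We first recall the boundary equation. Put $A=\partial_+X$ and $B=\partial_-X$
on the curve. Constancy of $X$ gives $A+w^2B=0$, and hence
$DA-w^2DB=2wD(A/w)$. By (\ref{field}) the left side is $w^4\theta_--\theta_+$.
Thus (\ref{mirror}) is equivalent to $A=Qw+(\kappa/2)Dw/w$ with $Q$ constant. In
terms of $z=x^+w$ and $\xi=-x^+(q+P)$ this becomes
\be \label{ode}
\frac{\kappa}{2}\,\frac{\dot z}{z}=\xi+\frac{\kappa}{4}-Qz ,\qquad
\dot\xi=\xi-z^2-T ,
\ee
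where a dot means $d/dv$. Eliminating $\xi$ gives Eq.~(62) of Ref.~\cite{ST}, so
our results apply to that model as well. The static solutions have $\xi=z^2$ and
$z=z_\pm$, where $z_++z_-=Q$ and $z_+z_-=\kappa/4$. Before the matter arrives
the boundary rests at the larger root, $-x^+x^-=z_+^2$. The critical mass of
Ref.~\cite{BPP} is
\be
M_{cr}=z_+^2-\kappa/4=z_+(z_+-z_-).
\ee
By weak coupling we mean $\epsilon\equiv\kappa/M_{cr}\to0$. In that limit
$Q^2/M_{cr}\to1$.

The inertial time on $\Im^+$ is $u=-\log(-x^--P(\infty))$. Let $v(u)$ be the
boundary curve, and let a prime mean $d/du$. The entanglement entropy of the
radiation received up to time $u$, with its vacuum value subtracted, is
\cite{HLW,BS}
\be \label{entropy}
S(u)=-\frac{N}{12}\log v'(u).
\ee
The coherent excitation does not change it. As in Ref.~\cite{BPP}, information
is measured by this entropy. The information returned in an interval of length
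$\Delta t=u_2-u_1$ is ${\cal S}=S(u_1)-S(u_2)$. With $h=-6S'/N$ we have
$s=\int_{u_1}^{u_2}h\,du$, and the outgoing flux is
\be \label{flux}
T_{out}=v'^2\,T+\kappa\,(h^2-h').
\ee
Ahead of the reflected matter $v'=1/(1+P(\infty)e^u)$ and
$T_{out}=(\kappa/4)(1-v'^2)$. This is the radiation found by BPP. When $v'$ is
small it is Hawking radiation, and $S$ grows at the Hawking rate $N/12$.

To find $h$ at all times we define
\be
r=\int_v^\infty e^{v-\bar v}\,T(\bar v)\,d\bar v\ \ge 0,\qquad
\eta=e^{v-u}=\xi-r,\qquad y=\eta/z .
\ee
Since $\dot r=r-T$, we have $\dot\eta=\eta-z^2$, and therefore
$v'=\eta/z^2=y/z$. It follows that
$h=\frac12(\log v')'=v'(\dot\eta/2\eta-\dot z/z)$. Inserting (\ref{ode}) gives
\be \label{key}
-\hbar S'=2\kappa h=4\,(z_+-y)(y-z_-)-4\,r\,v' .
\ee
From $y^2=\eta v'$ and $(\log\eta)'=v'-1$ we also get
\be \label{yeq}
(\log y)'=h+\tfrac12(v'-1).
\ee
These identities hold on every ray that reaches $\Im^+$ from the boundary. The
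last term of (\ref{key}) is never positive, so for any mass and any profile
\be \label{universal}
-S'\le\frac{(z_+-z_-)^2}{\hbar}=\frac{M_{cr}^2}{\hbar\,(M_{cr}+\kappa/4)} .
\ee

To find the dependence on $M$ we need global control of the solutions. Let
\be \label{range}
M\le M_{cr}-4\kappa ,\qquad y_0\equiv z_+-M/z_+ ,
\ee
so that $z_+^2\ge y_0z_+>4\kappa$. We show that {\em for every profile the
solution of (\ref{ode}) exists for all $v$, returns exponentially fast to the
static solution $z=z_+$, and obeys}
\be \label{apriori}
y_0/2<z\le z_+,\qquad 2\kappa<\eta\le\xi\le z_+^2,\qquad y\ge y_0 .
\ee
Consider the largest interval $(-\infty,v_1)$ on which the solution exists with
$z>y_0/2$. There $z>2\kappa/z_+>z_-$. The quantities $\delta=z_+-z$ and
$\Lambda=z_+^2-\xi-Q\delta/2$ vanish initially and satisfy
\be
\dot\delta=\frac{2z}{\kappa}\Lambda-\frac{Qz}{\kappa}\delta ,\qquad
\dot\Lambda=T+\Big(1-\frac{Qz}{\kappa}\Big)\Lambda
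+\Big[\Big(\frac{Q^2}{2\kappa}-1\Big)z-\frac{z_+-z_-}{2}\Big]\delta .
\ee
The square bracket is positive, because $Q^2/2\kappa-1>z_+^2/4\kappa$. For the
given function $z(v)$ this is a linear system whose off-diagonal coefficients
and source are non-negative. Hence $\delta,\Lambda\ge0$, which gives $z\le z_+$
and $\xi\le z_+^2$.

For the lower bounds let $\mu=\int_v^\infty T\,d\bar v\ge r$ be the mass that is
still to arrive, and put
\be
\Psi(z)=y_0z_+-\int_z^{z_+}\min\Big(y_0,\frac{\kappa}{2\zeta}\Big)d\zeta
\ \ge\ y_0z ,\qquad W=\xi-\mu-\Psi(z).
\ee
Initially $W=0$. With $b=\min(1,2y_0z/\kappa)$, Eq.~(\ref{ode}) gives
\be
\dot W=(1-b)\,\xi-z^2+b\,(Qz-\kappa/4),
\ee
in which the profile no longer appears. Where $b=1$ the right side is
$(z_+-z)(z-z_-)\ge0$. Where $b<1$ we use $\xi\ge W+y_0z$ to get
\be
\dot W\ge(1-b)W+\frac{y_0z}{2}+z^2\Big[\frac{2y_0(Q-y_0)}{\kappa}-1\Big].
\ee
In this case $y_0^2<2y_0z<\kappa<z_+^2/4$, so $2y_0(Q-y_0)>y_0z_+>\kappa$. In
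both cases $\dot W\ge(1-b)W$, and therefore $W\ge0$. It follows that
$\eta\ge\Psi(z)\ge y_0z$, which is $y\ge y_0$. Since $\Psi$ is increasing and
$y_0z_+>4\kappa$, it also follows that
\be
\xi\ge\eta\ge\Psi(0)=y_0z_+-\frac{\kappa}{2}
\Big[1+\log\frac{2y_0z_+}{\kappa}\Big]>\frac{y_0z_+}{2}>2\kappa .
\ee
If $z$ reached $y_0/2$, then (\ref{ode}) would give
$\kappa\dot z/2z\ge\kappa/4-y_0z_-/2\ge\kappa/8$ there. So $z$ cannot reach this
value from above. The solution stays in a compact set, $v_1=\infty$, and
(\ref{apriori}) holds.

After the pulse, $\xi-(\kappa/2)\log z$ has the non-negative derivative
$(z_+-z)(z-z_-)$. By LaSalle's invariance principle the limit set is an
invariant subset of the line $z=z_+$, so it is the static point. The
linearization there has trace $1-2Qz_+/\kappa<0$ and determinant
$2M_{cr}/\kappa>0$, so the approach is exponential. This proves the claim.

These solutions contain no black hole. The boundary is timelike and $u$ takes all
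real values on it. By (\ref{dX}), $x^+\partial_+X\ge\xi-\kappa/4>0$ everywhere
to its right, so there are no trapped points and $X\ge X_B$. From
(\ref{apriori}) we have
\be \label{doppler}
y_0/z_+\le v'\le4z_+^2/y_0^2 .
\ee
Energy is conserved, as expected from Refs.~\cite{ST,FLZ}. Indeed,
Eqs.~(\ref{key}) and (\ref{yeq}) give
\be
\Big[y^2-2Qy+\frac{\kappa}{2}\log y+\frac{\kappa}{4}(v'-\log v')
+(v'-1)\,r\Big]'=v'(1-v')\,T-\kappa h^2 .
\ee
The bracket has the same limit at $u=\pm\infty$, and so (\ref{flux}) gives
$\int T_{out}\,du=M$.

The evolution is also unitary. By Shale's theorem \cite{Shale}, the in and out
Fock representations are unitarily equivalent if their complex structures differ
by a Hilbert--Schmidt operator. Here these are the Hilbert transforms in $v$ and
in $u$. Their difference has a kernel proportional to $\partial_{\bar u}L$,
where $L=\log[(v(u)-v(\bar u))/(u-\bar u)]$. Its squared Hilbert--Schmidt norm
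on the one-particle space is proportional to
$\int|\omega\bar\omega|\,|\hat L|^2d\omega\,d\bar\omega$. Since $L$ is symmetric
and $2|\omega\bar\omega|\le\omega^2+\bar\omega^2$, it suffices that
$\partial_uL$ be square integrable. By (\ref{doppler}),
\be
|\partial_uL|\le\frac{z_+}{y_0}\int_0^1
\frac{|v'(u)-v'(u+a(\bar u-u))|}{|u-\bar u|}\,da .
\ee
The integrand has $L^2$ norm $a^{1/2}$ times the $H^{1/2}$ seminorm of $v'$.
This is finite because $v'-1$ and $v''$ decay exponentially at both ends.

We can now maximize over all profiles of a given mass in the range
(\ref{range}). Across a shock wave $z$ is continuous and $\xi$ drops by $M$.
Just behind it, therefore, $z=z_+$, $r=0$ and $y=y_0$. The shock wave thus
attains the lower bound in (\ref{doppler}), and has the largest possible peak
entropy, $-(N/12)\log(1-M/z_+^2)$. The first term on the right of (\ref{key})
decreases for $y\ge Q/2$, and $y_0\ge Q/2$ exactly when $M\le M_{cr}/2$. Hence
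{\em the supremum of the information rate over all times and profiles is}
\be \label{rate}
\sup\,(-S')=\frac{1}{\hbar\,(M_{cr}+\kappa/4)}\times
\begin{cases}
4M(M_{cr}-M), & M\le M_{cr}/2,\\[2pt]
M_{cr}^2, & M\ge M_{cr}/2 .
\end{cases}
\ee
In the first case the value is attained just behind the shock wave. In the
second it is attained later, when $y$ passes through $Q/2$ on its way from $y_0$
to $z_+$. No expansion in $\kappa$ has been made.

We next bound the information returned in a finite time. Put
\be
\tau=s-\frac{\Delta t}{2}=\frac{6}{N}\Big({\cal S}-\frac{N}{12}\Delta t\Big),
\qquad m=1-\frac{y_0}{Q}=\frac{M+\kappa/4}{M_{cr}+\kappa/2}.
\ee
Thus $\tau$ measures the information returned in excess of the Hawking rate, and
$m\to M/M_{cr}$ at weak coupling. {\em For every mass, every profile and every
interval with $\tau>0$,}
\be \label{main}
\Delta t\ \ge\ \frac{\kappa}{Q^2}\,(\tau+\sinh\tau).
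\ee
{\em In the range (\ref{range}) one has moreover $e^{-\tau}>1-m$ and
$\Delta t\ge(\kappa/Q^2)\,\Theta_m(\tau)$, where}
\be \label{theta}
\Theta_m(\tau)=
\begin{cases}
\tau+\sinh\tau, & e^\tau\le\dfrac{m}{1-m},\\[8pt]
\dfrac12\Big[\dfrac{1-e^{-\tau}}{1-m}+\log\dfrac{m}{e^{-\tau}-1+m}\Big],
& e^\tau\ge\dfrac{m}{1-m}.
\end{cases}
\ee

We prove both statements together. For the first we replace $y_0$ by $0$, so
that only $y>0$ is used. Let $H(y)=2y(Q-y)/\kappa$. Equations (\ref{key}) and
(\ref{yeq}) imply
\be \label{two}
h-\tfrac12\le H(y),\qquad h-\tfrac12\le(\log y)' .
\ee
The first inequality allows a high rate only in a limited range of $y$, and the
second says that a high rate drives $y$ out of that range. To combine them, take
$y_0\le y_1<y_2<Q$ with $y_1+y_2\ge Q$, and with $y_1+y_2=Q$ unless $y_1=y_0$.
Put $c=H(y_2)>0$. Then $H\ge c$ on $[y_1,y_2]$, and $H\le c$ at all other
$y\ge y_0$. Let $\chi=1-c/H$ on $[y_1,y_2]$ and $\chi=0$ elsewhere. Adding the
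inequalities (\ref{two}) with weights $1-\chi$ and $\chi$ gives
$h-\frac12\le c+\chi(y)(\log y)'$. The last term is a total derivative. However
$y$ moves during the interval, integration gives
\be \label{calib}
\tau\le c\,\Delta t+\int_{y_1}^{y_2}\chi\,\frac{dy}{y}
=\log\frac{y_2}{y_1}+c\,(\Delta t-J),
\ee
where
\be \label{J}
J=\int_{y_1}^{y_2}\frac{dy}{yH(y)}=\frac{\kappa}{2Q^2}
\Big[\frac{Q}{y_1}-\frac{Q}{y_2}+\log\frac{Q/y_1-1}{Q/y_2-1}\Big].
\ee
If $y_0e^\tau\ge Q$, we may take $y_1=y_0$ and $y_2$ so close to $Q$ that
$J>\Delta t$, and this contradicts (\ref{calib}). Hence $y_0e^\tau<Q$. Now choose
\be \label{choice}
y_1=\max\{y_0,\ Q/(1+e^\tau)\},\qquad y_2=e^\tau y_1 .
\ee
Then (\ref{calib}) reads $\Delta t\ge J$, and (\ref{J}) evaluates to
(\ref{main}) and (\ref{theta}).

{\em Shock waves saturate these bounds at weak coupling.} Fix $m<1$ and a
positive $\tau$ with $e^{-\tau}>1-m$, and take $y_1,y_2$ from (\ref{choice}).
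Behind the shock wave $y$ starts at $y_0$ and obeys $(\log y)'=H(y)-1+v'/2$. On
$[y_0,y_2]$ the function $H$ is at least of order $1/\epsilon$, while $v'$ is
bounded uniformly in $\epsilon$ by (\ref{doppler}). So $y$ passes from $y_1$ to
$y_2$ in a time
\be \label{sharp}
\Delta t=\frac{\kappa}{M_{cr}}\,\Theta_m(\tau)\,[1+O(\epsilon)] .
\ee
By (\ref{yeq}), $s=\tau+O(\epsilon)$ for this interval. Taking $m$ close enough
to $1$ shows that (\ref{main}) is sharp for every $\tau$.

Since $\tau+\sinh\tau\ge2\tau+\tau^3/6>\tau^2$, the bound (\ref{main}) at weak
coupling is stronger than (\ref{quad}) even when $M$ is as large as $M_{cr}$. For
smaller $M$ it becomes the stronger bound at large $s$, where it grows
exponentially. For example, BPP attribute the entropy
$(N/12)\log(4M_{cr}/\kappa)$ to the near-critical Hawking radiation. Equation
(\ref{quad}) would allow it to be returned in a time of order
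$\epsilon\log^2\epsilon$. Equation (\ref{main}) requires at least
$[1-o(1)]\,\epsilon^{1/2}$.

We finally ask whether positive energy could do as well. Consider any state on
$\Im^+$ that obeys the conformal quantum null energy condition
$T_{out}\ge\kappa(h^2-h')$ \cite{Wall}, with $h\to0$ at both ends. Let $E_+$ be
the integral of the positive part of $T_{out}$. The sharp bound of Karmoudi and
Daoud \cite{KD} is
\be \label{KD}
E_+\,\Delta t\ge\kappa\,G(s),\qquad
G(s)=\begin{cases} e^s-1, & 0<s\le\log2,\\ (s+1-\log2)^2, & s\ge\log2 .\end{cases}
\ee
They state it for a monotone segment of $S$ with stationary ends. We need it for
an arbitrary interval, and this follows from a short argument. Choose units with
$\kappa=\Delta t=1$ and let the interval be $0\le u\le1$. On it define
\be
\begin{array}{llll}
g=u(1+a-au), & h_0=a/(1+a-au), & a=e^s-1 & (s\le\log2),\\[2pt]
g=1-\rho^2, & h_0=a/(1+\rho), & a=s+1-\log2\quad & (s\ge\log2),
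\end{array}
\ee
where $\rho=\max(1-au,0)$. Extend $g$ by $0$ to the left and by $1$ to the
right. In both cases $0\le g\le1$, $\int_0^1h_0\,du=s$, and $g'+2gh_0$ is
constant on the interval. Therefore
\be
E_+\ge\int g\,T_{out}\,du\ge\int_0^1(gh^2+g'h)\,du
=G(s)+\int_0^1g\,(h-h_0)^2du ,
\ee
which is (\ref{KD}).

For non-negative flux of total energy $M$ we have $E_+=M$. Letting $\Delta t\to0$
in (\ref{KD}) then limits the rate to $2M/\hbar$. By (\ref{rate}), collapse in
the range (\ref{range}) {\em can exceed this rate if and only if
$M<M_{cr}/2-\kappa/8$}. The ratio of the two rates is always less than $2$, and
it tends to $2$ when $M$ and $\kappa$ are small compared with $M_{cr}$.

Over finite intervals the advantage extends to much larger masses. Define
\be \label{mstar}
m_*=\max_{s>0}\ \frac{G(s)}{s+\sinh s}\approx0.946 .
\ee
{\em If $M/M_{cr}$ is fixed below $m_*$ and $\epsilon$ is small enough, the
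radiation from a shock wave has an interval with $M\Delta t<\kappa G(s)$.
Conversely, if a solution in the range (\ref{range}) has such an interval, then
$M/M_{cr}<m_*+O(\epsilon|\log\epsilon|)$.}

We first locate the maximum in (\ref{mstar}). For $s\le\log2$ the ratio is at
most $(e^s-1)/2s\le1/(2\log2)$. For $s=\log2+x$ with $x\ge0$, its derivative has
the sign of $2(s+\sinh s)-(1+x)(1+\cosh s)$. This expression is positive at
$x=0$ and negative at $x=3/2$. Its own derivative, $[\coth(s/2)-1-x]\sinh s$,
changes sign once, from positive to negative. So there is a single maximum. It
lies at $s_*\approx2.07<\log2+3/2$.

For the first statement it suffices, by (\ref{sharp}), to find an $s$ with
$m\Theta_m(s)<G(s)$. If $m<1/2$, a small $s$ will do, because
$m\Theta_m(s)=s/[2(1-m)]+O(s^2)$. The same is true for $m=1/2$, where
$m\Theta_m(s)=s+O(s^3)$. If $1/(1+e^{-s_*})\le m<m_*$, we take $s=s_*$. For the
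remaining masses we take $e^s=m/(1-m)$, so that $0<s<s_*$. We must then show that
$f=(1+e^{-s})G(s)-s-\sinh s$ is positive. For $s\le\log2$ we have
$f=\sinh s-s>0$. For $s=\log2+x$ with $0\le x\le3/2$ we have
\be
f=(1+x+x^2-e^x)+e^{-x}\big[\tfrac12(1+x)^2+\tfrac14\big]-\log2 .
\ee
The first term is non-negative in this range. The second rises and then falls,
and it is at least $3/4$ at both ends. Hence $f\ge3/4-\log2>0$.

For the converse we may assume $M\ge M_{cr}/2$. Equation (\ref{doppler}) gives
$s\le\frac32\log(z_+^2/\kappa)$. Since $G(s)\le s(1+s)$, the inequality
$M\Delta t<\kappa G(s)$ implies $\tau/s=1-O(\epsilon|\log\epsilon|)$. The
function $G(s)/s^2$ is decreasing. Using (\ref{mstar}) and (\ref{main}) we get
\be
M\Delta t<\kappa G(s)\le\kappa\,(s/\tau)^2\,G(\tau)
\le(s/\tau)^2\,m_*\,Q^2\,\Delta t ,
\ee
which proves the converse.

The negative energy responsible for the advantage can be identified. By
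(\ref{key}) and $r'=v'(r-T)$, the term $-\kappa h'$ in (\ref{flux}) contains
$-2v'^2T$, which outweighs the classical term $v'^2T$. A shock wave therefore
reaches $\Im^+$ with the negative energy $-M(1-M/z_+^2)$, and it reverses the
slope of $S$. The information is returned by the radiation that follows, whose
net energy is positive. A final burst of purely negative flux could not return
it, because (\ref{flux}) gives $\kappa h(u)\le\int_u^\infty T_{out}\,d\bar u$
(compare Ref.~\cite{BS}). Thus the conclusion of BPP that collapse can beat the
bound for positive energy holds for actual unitary solutions, and against the
optimal form of that bound. The divergence of their rate does not survive the
moving-mirror term, and near the critical mass the advantage is lost.

All of these statements concern entanglement entropy in the large $N$ theory,
and we make no claim about the capacity for classical messages. Outside the range
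(\ref{range}) we have proved only (\ref{universal}) and (\ref{main}). The
finite-time bounds hold at every coupling, but we have shown them to be sharp
only as $\epsilon\to0$.

\end{document}
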